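\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[authoryear,round]{natbib}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newtheorem{result}{Result}
\newtheorem{lemma}{Lemma}
\newcommand{\htheta}{{\widehat\theta}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
\newenvironment{proof}[1][Proof]{\par\medskip\noindent\textit{#1.}\ }{\hfill$\square$\par\medskip}
\allowdisplaybreaks

\title{Sharp Finite-Sample Error Control for Active-Controlled HIV Prevention Trials Sized from a Counterfactual Placebo}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A new agent for HIV pre-exposure prophylaxis can be evaluated in an active-controlled trial augmented with a counterfactual estimate of placebo incidence.
The existing type-1 error guarantee for this design assumes normal and consistent estimates, a single analysis, and a trial size that is unrelated to the counterfactual estimate.
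We extend the two-step test of relative absolute efficacy beyond all of these restrictions.
The extended test has level $\alpha$ in finite samples for any specified distribution of the counterfactual error, bias included, and any interim efficacy boundary, provided that the maximal trial size is a nonincreasing function of the counterfactual estimate.
This condition is necessary as well as sufficient.
If the size function has $r$ upward jumps, the worst-case type-1 error is exactly $\alpha\{1+r(1-\alpha^{1/r})\}$, and with no restriction it is $\alpha\{1+\log(1/\alpha)\}$.
We also obtain sharp bounds for the conservative ``95\%-95\%'' version of the test when the error distribution is unknown, and we show that exactness costs no power to first order.
\end{abstract}

\section{Introduction}
Highly effective pre-exposure prophylaxis (PrEP) has made placebo arms hard to justify in HIV prevention trials, and it has made non-inferiority (NI) trials very large.
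One response is to randomize between a new agent and an active control, and to estimate from other data the incidence that would have been seen under placebo.
Methods for constructing this counterfactual estimate continue to be developed \citep{song2026}.

\citet{gao2024} gave a testing framework for the active-controlled trial with a counterfactual placebo (AC-CF).
Their estimand is the relative absolute efficacy (RAE), the fraction of the control's effect that the new agent retains.
As in three-arm NI trials \citep{pigeot2003,mielke2009}, they first test that the control is effective and then test retention of effect.
Their main results state that this two-step procedure has level $\alpha$ (their Result~3), and that the same is true of a conservative version, which replaces the counterfactual estimate by its lower confidence limit (their Result~4).

These guarantees leave out several features of an actual trial.
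They rest on normal approximations, although the designs for a highly effective control expect only 15 to 26 infections.
They assume that the counterfactual estimate is consistent, and they do not cover interim monitoring.
They also treat the trial size as a constant.
The sample size formula, however, needs a value for placebo incidence, and the obvious value to use is the counterfactual estimate.
The same random number then fixes the design and enters the test statistic.

It is known that such dependence can change the type-1 error.
\citet{rothmann2005} studied it for NI trials designed from historical results, using normal theory.
\citet{proschan1995} found the largest inflation caused by unrestricted sample size reassessment in a two-stage normal trial.
For samples of fixed size, finite-sample methods include melded confidence intervals \citep{fay2015} and Gaffke's test, whose validity was proved by \citet{vlassis2026}.
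We are not aware of a result that identifies which data-dependent designs preserve the level, or that quantifies the loss for the others without normality.

In this manuscript, we settle both questions for the two-step procedure.
The level is preserved for every counterfactual error distribution exactly when a higher counterfactual estimate never leads to a larger trial.
The usual sample size calculation has this property.
The guarantee allows bias and interim monitoring, and it holds at every sample size when the trial is analyzed at prespecified numbers of infections.
For all other designs we give the sharp worst-case error.
The tools are classical: the intersection-union principle \citep{berger1982}, gamma pivots for exponential data \citep{epstein1953}, and the variation-diminishing property of log-concave densities \citep{karlin1968,lewis1981}.

\section{Method}
\subsection{Relative absolute efficacy hypothesis and sampling models}\label{sec:model}
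Let $\lambda_P$, $\lambda_A$ and $\lambda_E$ be the incidences in the trial population under placebo, the active control and the new agent, and write $\theta_j=\log\lambda_j$.
Fix a preservation fraction $\gamma\in(0,1)$ and a level $\alpha\in(0,1)$.
The null hypothesis is
\[
K_0:\ RAE=\frac{\theta_P-\theta_E}{\theta_P-\theta_A}\le\gamma .
\]
Define
\[
\psi_1=\theta_P-\theta_A,\qquad \psi_2=\theta_P+\frac{\gamma\theta_A-\theta_E}{1-\gamma}.
\]
Since $(1-\gamma)\psi_2=\psi_1(RAE-\gamma)$, every point of $K_0$ has $\psi_1\le0$ or $\psi_2\le 0$.

Let $Y$ be the counterfactual estimate of $\theta_P$.
We require only a stochastic upper bound on its error.

\begin{assumption}[Counterfactual Error]\label{as:cf}
For a specified distribution function $F$, $\Pr(Y-\theta_P\le e)\ge F(e)$ for all real $e$.
\end{assumption}

No condition is placed on $F$.
A consistent normal estimate corresponds to $F=N(0,\sigma_P^2)$, and an estimate with bias at most $B$ corresponds to $F=N(B,\sigma_P^2)$.
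Skewed and heavy-tailed errors are allowed, as are mixtures that give some probability to a large bias.

The trial has a sequence of potential analyses $m=1,2,\ldots$, in order of increasing information.
Analysis $m$ yields estimates $\htheta_{A,m}$ and $\htheta_{E,m}$.
Put
\[
V_m^{(1)}=-\htheta_{A,m},\qquad V_m^{(2)}=\frac{\gamma\htheta_{A,m}-\htheta_{E,m}}{1-\gamma}.
\]
For $s=1,2$, define the trial error $\eta_m^{(s)}$ by
\begin{equation}\label{equ:decomp}
Y+V_m^{(s)}=\psi_s+(Y-\theta_P)+\eta_m^{(s)} .
\end{equation}

\begin{assumption}[Trial Error]\label{as:trial}
The trial errors are independent of $Y$ and have a known joint distribution.
For each $s$ and $m$, $\eta_m^{(s)}$ has a log-concave density and is independent of the vector $(\eta_l^{(s)}-\eta_m^{(s)})_{l<m}$.
\end{assumption}

Two models satisfy Assumption~\ref{as:trial}.

\paragraph{Normal model}
The two arms give independent normal estimates with known variances, and each estimate is a cumulative mean.
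This is the approximation on which \citet{gao2024} base their designs.
Assumption~\ref{as:trial} holds because the differences between earlier means and the current mean are uncorrelated with the current mean.

\paragraph{Event-driven model}
Each participant at risk in arm $j$ has constant hazard $\lambda_j$.
Entry and censoring may depend on the past in any way that leaves these hazards unchanged.
Let $T_j(d)$ be the person-time accrued in arm $j$ at its $d$th infection.
Choose nondecreasing event targets $d_{j,m}$ and set
\[
\htheta_{j,m}=\log\{d_{j,m}/T_j(d_{j,m})\}.
\]
Counting processes with continuous compensators and no common jumps become independent unit Poisson processes, independent of the information at time zero, when each is run on the clock of its compensator \citep{meyer1971,brown1988}.
If total person-time is finite, the processes can be continued on an enlarged probability space.
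Hence, with $Y$ available at time zero, $\lambda_jT_j(d)$ has the law of $\Gamma_d$, a gamma variable with shape $d$ and unit scale.
It is independent of $Y$ and of the ratios $T_j(d')/T_j(d)$ for $d'<d$.
The density of $\log\Gamma_d$ is log-concave, and log-concavity is preserved by convolution.
So Assumption~\ref{as:trial} holds exactly, and the law of the errors does not involve the incidences.

\subsection{Two-step procedure with a data-dependent trial size}\label{sec:main}
A \emph{size rule} is a measurable function $M(\cdot)$ from the real line to the positive integers.
After $Y$ is seen, the trial is planned to end at analysis $M=M(Y)$.
We say that a rule has \emph{at most $r$ upward jumps} if the line can be split into $r+1$ intervals on each of which it is nonincreasing.

Each step is calibrated as if $M$ had been fixed in advance.
We drop the superscript $s$.
Let $\eps$ have distribution $F$, independently of the trial errors, and put $D_m=\eps+\eta_m$.
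Choose interim boundaries $b_m\in(-\infty,\infty]$ such that $\Pr(D_m>b_m\text{ for some }m)<\alpha$.
The value $b_m=\infty$ means that there is no interim look at analysis $m$.
For each $m$, choose a final critical value $c_m\le b_m$ with
\begin{equation}\label{equ:calib}
\Pr(D_l>b_l\text{ for some }l<m,\text{ or }D_m>c_m)=\alpha .
\end{equation}
Such a value exists because $D_m$ has a density.
The step rejects if
\[
Y+V_l>b_l\text{ for some }l<M,\quad\text{or}\quad Y+V_M>c_M .
\]
We reject $K_0$ when both steps have rejected.
In the normal model with $F=N(0,\sigma_P^2)$, no interim looks and a constant rule, this is the procedure of \citet{gao2024}.

\begin{result}[Type-1 Error of the Two-Step Procedure]\label{res:main}
Under Assumptions~\ref{as:cf} and~\ref{as:trial}, for every $F$, every choice of interim boundaries and every point of $K_0$, the type-1 error is at most
\[
\begin{array}{ll}
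\alpha_0=\alpha & \text{if the size rule is nonincreasing,}\\[2pt]
\alpha_r=\alpha\{1+r(1-\alpha^{1/r})\} & \text{if it has at most $r\ge1$ upward jumps,}\\[2pt]
\alpha_\infty=\alpha\{1+\log(1/\alpha)\} & \text{for an arbitrary size rule.}
\end{array}
\]
\end{result}

The direction of the condition has a simple explanation.
The more precise the trial, the more the decision depends on the error in $Y$.
A nonincreasing rule assigns the precise trials to low values of $Y$, where this dependence works against rejection.

Neither the bounds nor the condition can be improved.

\begin{result}[Sharpness and Necessity]\label{res:sharp}
Consider the normal or the event-driven model without interim looks, and let the information in both arms increase strictly to infinity with $m$.
\begin{enumerate}
\item[(a)] For each $r\in\{0,1,\ldots,\infty\}$, the supremum of the type-1 error over $F$, $K_0$ and the rules in the corresponding class equals $\alpha_r$.
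\item[(b)] A size rule gives type-1 error at most $\alpha$ for every $F$ and every point of $K_0$ if and only if it is nonincreasing.
\end{enumerate}
\end{result}

The proofs are given in Appendix~\ref{app:main}.

\begin{remark}\label{rm:curtail}
The bounds persist if the trial can be abandoned without rejection at any time, since this only removes rejections.
In the event-driven model, the new-agent arm need not reach its target.
The person-time accrued so far is a lower bound for $T_E(d_{E,m})$, so a rejection computed from it implies rejection with complete data.
In particular, the test can reject with no infections in that arm.
\end{remark}

\subsection{Counterfactual placebo from an external cohort}\label{sec:cohort}
A cohort analyzed at its $d$th infection, with $d$ prespecified, satisfies Assumption~\ref{as:cf} with $F=F_d$, the law of $\log(d/\Gamma_d)$.
More often the cohort has fixed person-time $n$ and a Poisson count $X_P$.
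The precision of $Y=\log(X_P/n)$ then depends on the unknown incidence.
The next result shows that one may proceed as if the observed count had been prespecified, in the spirit of \citet{fay2015}.

\begin{result}[External Follow-up]\label{res:cohort}
Let $X_P$ be Poisson with mean $\mu\in(0,n\lambda_P]$, and let Assumption~\ref{as:trial} hold.
If $X_P=0$, do not reject.
If $X_P=x\ge1$, apply the two-step procedure with $F=F_x$ and no interim looks.
For every size rule that is nonincreasing in $x$, the type-1 error is at most $\alpha$.
\end{result}

The proof is given in Appendix~\ref{app:cohort}.
If the cohort's incidence may exceed $\lambda_P$ by a factor of up to $e^B$, replace $n$ by $ne^B$.

\subsection{Sample size determination}\label{sec:size}
Suppose that $Y-\theta_P$ has distribution $F$ and that there are no interim looks.
For a trial that ends at analysis $m$, step $s$ has power
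\[
\beta_{s,m}(\psi_s)=\Pr\bigl(\psi_s+\eps+\eta_m^{(s)}>c_m^{(s)}\bigr).
\]
At the alternative $RAE=\gamma^*$ we have $\psi_2=(\gamma^*-\gamma)\psi_1/(1-\gamma)$.
A constant rule therefore has power at least $\beta$ if
\begin{equation}\label{equ:size}
\beta_{1,m}(\psi_1)+\beta_{2,m}(\psi_2)\ge1+\beta .
\end{equation}
In the event-driven model this guarantee is exact and, for given $F$, does not involve the incidence.

In the normal model, (\ref{equ:size}) is the sample size equation of \citet{gao2024}.
With external follow-up and fixed $\psi_1>0$ and $\gamma^*>\gamma$, all of its variances are inversely proportional to the planning value of $\lambda_P$.
Using $e^Y$ as that value thus gives a nonincreasing rule.

The next result shows that the power of the second step cannot be improved uniformly in the nuisance parameters.

\begin{result}[Maximin Power]\label{res:maximin}
Let Assumption~\ref{as:trial} hold, let $Y-\theta_P$ have distribution $F$ with a log-concave density, and fix $m$ and $\Delta,\psi_0>0$.
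Every level-$\alpha$ test of $K_0$ based on $(Y,\htheta_{A,m},\htheta_{E,m})$ has infimum power at most $\beta_{2,m}(\Delta)$ over $\{\psi_2=\Delta,\ \psi_1\ge\psi_0\}$.
The infimum power of the two-step procedure over this set tends to $\beta_{2,m}(\Delta)$ as $\psi_0\to\infty$.
\end{result}

In both models these estimates are sufficient for the data up to analysis $m$.
The bound therefore also covers sequential and adaptive tests that do not go beyond that analysis.

The exact test can also be used when each arm is allotted a person-time $t$ instead of an event target.
Use the first $t_0<t$ person-years of arm $j$ to compute a crude incidence $\widetilde\lambda_j$.
For some $\kappa\in(0,1)$, set
\[
d_j=\max\bigl\{1,\lfloor(1-\kappa)\widetilde\lambda_j(t-t_0)\rfloor\bigr\}.
\]
Apply the event-driven test with these targets to the remaining person-time, and do not reject if a target is missed.

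\begin{result}[Fixed Person-Time]\label{res:fixed}
Under Assumption~\ref{as:cf} and constant hazards, this test has level $\alpha$ for all $t$, $t_0$ and $\kappa$.
The same holds if $t$ is a nonincreasing function of $Y$, with $t_0$ and $\kappa$ fixed.

Now let $t\to\infty$ with $t_0=t^{2/3}$ and $\kappa=t^{-1/4}$.
Suppose that $Y-\theta_P$ has distribution $F$, that $\sqrt t\,(Y-\theta_P)$ converges in distribution, that $\lambda_A$ and $\lambda_E$ have finite positive limits, and that each $\sqrt t\,\psi_s$ has a limit in $(-\infty,\infty]$.
Then the power has the same limit as in the normal model with variances $1/(\lambda_jt)$.
\end{result}

Both results are proved in Appendix~\ref{app:power}.

\subsection{Robustness against an unknown error distribution}\label{sec:cons}
Suppose now that no $F$ can be specified, and that the counterfactual source reports only a lower limit $L$ for $\theta_P$.
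Let $q_m^{(s)}$ be the upper $\alpha$-quantile of $\eta_m^{(s)}$.
The \emph{conservative procedure} treats $L$ as the true value.
It ends the trial at $M=M(L)$, has no interim looks, and rejects $K_0$ if
\[
L+V_M^{(s)}>q_M^{(s)}\qquad\text{for } s=1,2.
\]
With normal errors and a constant rule, this is the conservative AC-CF design of \citet{gao2024}.

Write $X=L-\theta_P$, and let $p=\Pr(X>0)$ be the true non-coverage probability of the limit.
Bias in the counterfactual source is absorbed in the law of $X$.
Let $\ell^*=1.2564\ldots$ be the positive root of $e^\ell=1+2\ell$, and put $\alpha^*=e^{-\ell^*}=0.2846\ldots$.

\begin{result}[Type-1 Error of the Conservative Procedure]\label{res:cons}
Let Assumption~\ref{as:trial} hold with $L$ in place of $Y$, and let $X$ have any distribution.
\begin{enumerate}
\item[(a)] For a nonincreasing rule, the type-1 error is at most
\[
\sup_{s,m}\Pr\bigl(X+\eta_m^{(s)}>q_m^{(s)}\bigr)\ \le\ R=\sup_{h>0}E\min\{1,\alpha e^{X/h}\}.
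\]
No bound smaller than $R$ holds for all trial errors that satisfy Assumption~\ref{as:trial}.
\item[(b)] If $x\mapsto\Pr(X>x)$ is log-concave and $\max(\alpha,p)\le\alpha^*$, then $R\le\max(\alpha,p)$.
\item[(c)] For an arbitrary rule, the type-1 error is at most $p+(1-p)\alpha$.
For $0<p<1$ this bound is approached in the normal model, with $X$ normal and a rule that has one upward jump.
\end{enumerate}
\end{result}

The proof is given in Appendix~\ref{app:cons}.
For a constant rule, part (b) is an elementary quantile inequality, and $\alpha^*$ is the level at which quantiles of two independent, identically distributed exponential variables are additive \citep{erdely2016}.
What we add is that the bound survives every nonincreasing rule, and that by (c) it fails once a single upward jump is allowed.

For $\alpha\le\alpha^*$, the conservative procedure is also valid in the setting of Result~\ref{res:cohort}, with the exact Poisson limit of \citet{garwood1936}.
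That limit is $Y$ minus the upper $\alpha$-quantile of $F_x$.
Applying (a) and (b) to $F_x$ shows that the conservative procedure rejects only when the procedure of Result~\ref{res:cohort} does.

\begin{remark}\label{rm:NI}
The proofs treat one step at a time, so they also apply to NI trials under the constancy assumption.
Let $Y$ be the historical estimate of $\theta_P-\theta_A$ and let $V_m=(\htheta_{A,m}-\htheta_{E,m})/(1-\gamma)$.
Appendix~A of \citet{gao2024} considers a trial sized from the ``95\%-95\%'' margin.
It combines the historical and trial errors into one normal variable, although the trial variance depends on the historical error.
By part (c), the conclusion of that calculation is false for general size rules.
A wider margin gives a smaller trial in their design, so part (a) supplies a proof of their type-1 error claim.
\end{remark}

\section{Numerical Illustration}\label{sec:num}
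Table~\ref{tab:bounds} evaluates Results~\ref{res:main} and~\ref{res:sharp}.
Its last row gives a nominal level that keeps the type-1 error below 0.025 for every $F$.
For the conservative procedure with $p=\alpha=0.025$, an unrestricted rule can give a type-1 error of up to 0.0494.

\begin{table}[htbp]
\caption{Worst-case type-1 error of the two-step procedure, by the number of upward jumps in the size rule.}\label{tab:bounds}
\begin{center}
\begin{tabular}{lcccc}
\hline
Upward jumps & 0 & 1 & 2 & Unrestricted\\\hline
Worst-case error at $\alpha=0.025$ & 0.0250 & 0.0494 & 0.0671 & 0.1172\\
Nominal level that guarantees 0.025 & 0.0250 & 0.0125 & 0.0088 & 0.0038\\
\hline
\end{tabular}
\end{center}
\end{table}

The exact calibration matters even when the trial size is constant.
Consider the Wald statistics of \citet{gao2024} with Poisson counts, and put $z=\Phi^{-1}(1-\alpha)$.
Fix $\lambda_P$ and a number $\nu<e^{-z}$.
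Let $\lambda_A\to0$ with $\psi_2=0$ and person-time $\nu/\lambda_A$ in each arm, and let the external cohort grow without bound.
The expected counts in the cohort and in the new-agent arm diverge, while the control count $X_A$ is Poisson with mean $\nu$.

On $\{X_A\ge1\}$, the first-step statistic diverges and the second-step statistic converges to
\[
\sqrt{X_A}\,\log(X_A/\nu)\ge\log(1/\nu)>z .
\]
This is true of both their standard and their conservative procedure.
The supremum of the type-1 error of either is thus at least $1-\exp(-e^{-z})$, which is 0.131 at $\alpha=0.025$.
The configuration is extreme, but it is the limit of an increasingly effective control.

\section{Discussion}
We have shown that the two-step AC-CF test keeps its level without normality, consistency, a single analysis or a prespecified trial size.
The requirements on the counterfactual source and the design are a stochastic bound on the error and a size rule that does not increase with the estimate.
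The second requirement can be checked in the protocol.
It excludes, for example, launching a large trial when the counterfactual incidence looks favorable and a small one otherwise.
It also excludes returning to a large default size when the estimate looks implausibly high.
Result~\ref{res:main} gives the adjustment that such designs need.

Several limitations remain.
We assume that the counterfactual estimate is independent of the trial errors, and the exact results assume constant hazards.
The error probabilities average over the external data, as in \citet{gao2024}, and are not conditional on them.
Results~\ref{res:cohort} and~\ref{res:cons} do not include interim looks.
The fixed person-time test discards some data, and we have proved its efficiency only to first order.
Finally, our sharpness statements concern the two-step procedure over all error distributions.
For one given $F$ and one given non-constant rule, we have not identified the most powerful valid test.

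\appendix

\section{Technical Details for the Two-Step Procedure}\label{app:main}
We begin with the standard variation-diminishing property of a log-concave density.

\begin{lemma}\label{lem:sign}
Let $g$ be a log-concave density.
Let $k$ be bounded and measurable, with $k\ge0$ on $(-\infty,c]$ and $k\le0$ on $(c,\infty)$, and put $K(e)=\int k(w)g(w-e)\,dw$.
There are no points $e<e'$ with $K(e)<0<K(e')$.
\end{lemma}
\begin{proof}
Write $K=K_+-K_-$, where $K_+$ and $K_-$ are the integrals of $|k(w)|g(w-e)$ over $w\le c$ and $w>c$.
For $w<w'$ and $e<e'$, log-concavity gives
\[
g(w-e)g(w'-e')\ge g(w-e')g(w'-e).
\]
Multiplying by $|k(w)k(w')|$ and integrating over $w\le c<w'$ yields $K_+(e)K_-(e')\ge K_+(e')K_-(e)$.
This is incompatible with $K_+(e)<K_-(e)$ and $K_-(e')<K_+(e')$.
\end{proof}

Fix one step and let $Q$ be the quantile function of $F$.
For real $e$, let $\varphi_m$ be the indicator of the event
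\[
\{e+\eta_l>b_l\text{ for some }l<m,\text{ or }e+\eta_m>c_m\}.
\]
Let $A_m(u)$ be the expectation of $\varphi_m$ at $e=Q(u)$.
Each $A_m$ is nondecreasing on $(0,1)$, and $\int_0^1A_m=\alpha$ by (\ref{equ:calib}).

\begin{lemma}\label{lem:mono}
If $0\le a<1$ and $N$ is a nonincreasing function from $(a,1)$ to the positive integers, then $\int_a^1A_{N(u)}(u)\,du\le\alpha$.
\end{lemma}
\begin{proof}
Fix $m$ and define
\[
k(w)=E(\varphi_m-\varphi_{m+1}\mid e+\eta_{m+1}=w).
\]
For $l\le m$ we have $e+\eta_l=w+(\eta_l-\eta_{m+1})$.
By Assumption~\ref{as:trial}, $k$ is therefore an average over these differences and does not depend on $e$.

If $w>c_{m+1}$, then $\varphi_{m+1}=1$, so $k(w)\le0$.
If $w\le c_{m+1}$, then $\varphi_{m+1}=1$ requires $e+\eta_l>b_l$ for some $l\le m$.
Because $c_m\le b_m$, this implies $\varphi_m=1$, so $k(w)\ge0$.

Let $g$ be the density of $\eta_{m+1}$.
In the notation of Lemma~\ref{lem:sign}, $A_m(u)-A_{m+1}(u)=K(Q(u))$.
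So for every $v\in[0,1]$, this difference is nonnegative on $(0,v)$ or nonpositive on $(v,1)$.
Its integral over $(0,1)$ is zero, and in either case
\begin{equation}\label{equ:partial}
\int_0^v(A_m-A_{m+1})\,du\ge0 .
\end{equation}

Suppose first that $a=0$ and $N$ is bounded.
The set $\{u:N(u)>m\}$ is an initial interval of $(0,1)$, with right endpoint $u_m$, say.
Telescoping and (\ref{equ:partial}) give
\[
\int_0^1A_{N(u)}(u)\,du=\int_0^1A_1\,du-\sum_m\int_0^{u_m}(A_m-A_{m+1})\,du\le\alpha .
\]
In general, apply this to the rule that equals $n$ on $(0,a]$ and $\min(N,n)$ on $(a,1)$.
Drop the nonnegative contribution of $(0,a]$ and let $n\to\infty$, using dominated convergence.
\end{proof}

\begin{lemma}\label{lem:piece}
If $0\le a<a'\le1$ and $N$ is nonincreasing on $(a,a')$, then
\[
\int_a^{a'}A_{N(u)}(u)\,du\le(a'-a)\min\{1,\alpha/(1-a)\}.
\]
\end{lemma}
\begin{proof}
The bound $a'-a$ is trivial.
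Put $\tau=\alpha/(1-a)$ and $G(v)=\int_a^v\{A_{N(u)}(u)-\tau\}\,du$, and suppose that $G(a')>0$.
Let $v_0$ be the last zero of $G$ in $[a,a']$.
Then $G>0$ on $(v_0,a']$, and the integrand must be positive at some $v\in(v_0,a')$.

Consider the nonincreasing rule $N'(u)=N(\min(u,v))$ on $(a,1)$.
Since $A_{N(v)}$ is nondecreasing, it exceeds $\tau$ on $[v,1)$.
Hence
\[
\int_a^1A_{N'(u)}(u)\,du\ge G(v)+\tau(1-a)>\alpha ,
\]
which contradicts Lemma~\ref{lem:mono}.
\end{proof}

\begin{proof}[Proof of Result~\ref{res:main}]
At a point of $K_0$, choose a step with $\psi_s\le0$.
It suffices to bound the probability that this step rejects.
Write $Y-\theta_P=Q_0(U)$, where $Q_0$ is the quantile function of $Y-\theta_P$ and $U$ is uniform and independent of the trial errors.
Assumption~\ref{as:cf} gives $Q_0\le Q$.
Put $N(u)=M(\theta_P+Q_0(u))$.
By (\ref{equ:decomp}), the rejection probability is at most
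\[
I=\int_0^1A_{N(u)}(u)\,du .
\]
If $M$ is nonincreasing, then so is $N$, and Lemma~\ref{lem:mono} gives $I\le\alpha$.

If $M$ has at most $r$ upward jumps, there are numbers $1=v_1\ge\cdots\ge v_{r+1}\ge v_{r+2}=0$ such that $N$ is nonincreasing on each interval $(1-v_i,1-v_{i+1})$.
Put $w_i=\max(v_i,\alpha)$ and $w_i'=\min(v_i,\alpha)$, so that $v_i=w_i+w_i'-\alpha$.
By Lemma~\ref{lem:piece}, the $i$th interval contributes at most
\[
(v_i-v_{i+1})\frac{\alpha}{w_i}\le\alpha\Bigl(1-\frac{w_{i+1}}{w_i}\Bigr)+w_i'-w_{i+1}' .
\]
We use this for $i\le r$.
The last interval contributes at most $v_{r+1}\alpha/w_{r+1}=w_{r+1}'$.
Since $w_1'=\alpha$, summation gives
\[
I\le\alpha+\alpha\sum_{i=1}^r\Bigl(1-\frac{w_{i+1}}{w_i}\Bigr).
\]
The $r$ ratios have product $w_{r+1}\ge\alpha$.
By the inequality of arithmetic and geometric means their sum is at least $r\alpha^{1/r}$, so $I\le\alpha_r$.

Finally, $(1-u)A_m(u)\le\int_u^1A_m\le\alpha$ for every $m$.
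Any rule therefore has $I\le\int_0^1\min\{1,\alpha/(1-u)\}\,du=\alpha_\infty$.
\end{proof}

\begin{proof}[Proof of Result~\ref{res:sharp}]
Let $Y-\theta_P$ have distribution $F$.
Hold $\theta_P$ and the law of the trial errors fixed, and let $\theta_A\to-\infty$ with $\psi_2=0$.
The first step then rejects with probability tending to one, while the second is unaffected.
So it suffices to consider the second step at $\psi_2=0$.

(a) For $r=0$, take a constant rule.
For $1\le r<\infty$, take $a\in(\alpha,1)$, and put $v_i=a^{(i-1)/r}$ for $i\le r+1$ and $v_{r+2}=0$.
Fix $\delta>0$ with $a(1-\delta)>\alpha$.
We choose analyses $m_1<\cdots<m_{r+1}$ and points $e_1<\cdots<e_{r+1}<0$ alternately, starting from $m_1=1$, as follows.
\begin{itemize}
\item Given $m_i$, choose $e_i<0$ so close to zero that $\eta_{m_i}$ puts mass at most $\delta$ on each interval of length $|e_i|$, and $|e_i|\le|e_{i-1}|/2$ if $i>1$.
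\item Given $e_i$, choose $m_{i+1}>m_i$ with $\Pr(|\eta_{m_{i+1}}|>|e_i|/4)\le\delta$. This is possible because $\eta_m\to0$ in probability.
\end{itemize}
Let $F$ put mass $v_i-v_{i+1}$ on $e_i$.
Use a step rule with $M(\theta_P+e_i)=m_i$, which has $r$ upward jumps.
Write $p_{ji}=\Pr(e_j+\eta_{m_i}>c_{m_i})$.

For $j\ge i$, the choice of $e_i$ gives $p_{ji}\le p_{ii}+\delta$.
For $i>1$ we have $c_{m_i}\ge e_i-|e_{i-1}|/4$, since otherwise the left side of (\ref{equ:calib}) would be at least $v_i(1-\delta)>\alpha$.
Hence for $j<i$ we have $c_{m_i}-e_j\ge|e_{i-1}|/4$, and so $p_{ji}\le\delta$.
Now (\ref{equ:calib}) gives $\alpha\le v_ip_{ii}+\delta$.
The rejection probability is
\[
\sum_{i=1}^{r+1}(v_i-v_{i+1})p_{ii}\ge(\alpha-\delta)\{1+r(1-a^{1/r})\}.
\]
Let $\delta\to0$ and then $a\to\alpha$.
The case $r=\infty$ follows because $\alpha_r\to\alpha_\infty$.

(b) Sufficiency is part of Result~\ref{res:main}.
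Suppose that $y<y'$ and $m=M(y)<m'=M(y')$.
Take $\theta_P=y$, and let $F$ put mass $1/2$ on each of $0$ and $e'=y'-y$.
Define
\[
K(e)=\Pr(e+\eta_m>c_m)-\Pr(e+\eta_{m'}>c_{m'}).
\]
By (\ref{equ:calib}), $K(0)+K(e')=0$ and the rejection probability is $\alpha+K(0)/2$.

The function $K$ has the form in Lemma~\ref{lem:sign}, with $g$ the density of $\eta_{m'}$, $c=c_{m'}$ and
\[
k(w)=\Pr(w+\eta_m-\eta_{m'}>c_m)-\ind\{w>c\}.
\]
Since $\eta_m-\eta_{m'}$ is nondegenerate, $k$ is nonzero on a set of positive measure.
Normal and log-gamma densities are positive and strictly log-concave, and convolution preserves this property by the composition formula for totally positive kernels \citep{karlin1968}.
Thus $g(w-e)/g(c-e)$ is strictly decreasing in $e$ for $w<c$, and strictly increasing for $w>c$.
It follows that $K(e)/g(c-e)$ is strictly decreasing.
Together with $K(0)+K(e')=0$, this forces $K(0)>0$.
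\end{proof}

\section{Technical Details for the External Cohort}\label{app:cohort}
\begin{proof}[Proof of Result~\ref{res:cohort}]
Choose a step with $\psi_s\le0$, and let $S_m(y)=\Pr(\eta_m>y)$.
Write $M(x)$ for the final analysis when $X_P=x$.
Put $\pi_x(u)=e^{-u}u^x/x!$, which as a function of $u$ is the density of $\Gamma_{x+1}$.
Let $a_x$ be the critical value used at $X_P=x$, minus $\log x$, and define
\[
h_x(u)=S_{M(x)}(a_x+\log u),\qquad x\ge1 .
\]
The calibration (\ref{equ:calib}) says that $\int_0^\infty\pi_{x-1}h_x\,du=\alpha$.
Since $\theta_P\ge\log(\mu/n)$, the rejection probability is at most $\sum_{x\ge1}\pi_x(\mu)h_x(\mu)$.
This is at most $B_1$, where
\[
B_x=\sum_{i\ge x}\pi_i(\mu)h_i(\mu)+\int_\mu^\infty\pi_{x-1}h_x\,du .
\]
As $x\to\infty$, $B_x\to\alpha$.
It therefore suffices to show that $B_{x+1}\ge B_x$.

Using $\pi_x'=\pi_{x-1}-\pi_x$ and $-\pi_x(\mu)h_x(\mu)=\int_\mu^\infty(\pi_xh_x)'\,du$, we obtain
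\begin{equation}\label{equ:B}
B_{x+1}-B_x=\int_\mu^\infty\pi_x\,(h_{x+1}-h_x+h_x')\,du .
\end{equation}
The same calculation shows that the integral over $(0,\infty)$ is $\alpha-\alpha=0$.

Because $\Gamma_{x+1}$ is stochastically larger than $\Gamma_x$, there is $\tilde a\le a_x$ such that $\tilde h(u)=S_{M(x)}(\tilde a+\log u)$ satisfies $\int_0^\infty\pi_x\tilde h\,du=\alpha$.
Split the bracket in (\ref{equ:B}) as $J_1+J_2$, with
\[
J_1=h_{x+1}-\tilde h,\qquad J_2=\tilde h-h_x+h_x' .
\]
Each $\pi_xJ_i$ has integral zero over $(0,\infty)$.
We show that neither $J_i$ can be positive at one point and negative at a later point.
As in (\ref{equ:partial}), this gives $\int_\mu^\infty\pi_xJ_i\,du\ge0$ and completes the proof.

Let $g$ be the density of $\eta_{M(x)}$.
Since $M(x+1)\le M(x)$, the difference $\zeta=\eta_{M(x+1)}-\eta_{M(x)}$ is independent of $\eta_{M(x)}$.
Hence $J_1(u)=K(-\log u)$, where $K$ is as in Lemma~\ref{lem:sign} with
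\[
k(w)=\Pr(w+\zeta>a_{x+1})-\ind\{w>\tilde a\}.
\]
The lemma gives the claim for $J_1$.

For $J_2$, put $t=\log u$ and $H(t)=\int_{\tilde a}^{a_x}g(y+t)\,dy$.
Then $J_2=H(t)-e^{-t}g(a_x+t)$.
If this were positive at $t$ and negative at $t'>t$, we would have
\[
H(t)g(a_x+t')>H(t')g(a_x+t).
\]
But log-concavity gives $g(y+t)g(a_x+t')\le g(y+t')g(a_x+t)$ for all $y\le a_x$, and integrating over $y$ yields the opposite inequality.
\end{proof}

\section{Technical Details for Power}\label{app:power}
\begin{proof}[Proof of Result~\ref{res:maximin}]
We use the averaging argument of the Hunt--Stein theorem \citep[Chapter~8]{lehmann2005}.
Reparametrize by $\psi_2$ and $\rho=(\psi_1,\theta_P)$.
The data are equivalent to $(\psi_2+D,\rho+W)$, where $D=\eps+\eta_m^{(2)}$ and the law of $(D,W)$ is fixed.
Let $\varphi$ be a level-$\alpha$ test, let $C_n=[\psi_0,\psi_0+n]\times[-n,0]$, and put
\[
\bar\varphi_n(y)=n^{-2}\int_{C_n}\varphi(y,\rho)\,d\rho .
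\]
For any $\psi_2$, the average of the rejection probability of $\varphi$ over $\rho\in C_n$ differs from $E\bar\varphi_n(\psi_2+D)$ by at most $E\min\{1,(|W_1|+|W_2|)/n\}$.
This bound tends to zero.

Points with $\psi_2=0$ and $\rho\in C_n$ lie in $K_0$, so $E\bar\varphi_n(D)\le\alpha+o(1)$.
The density of $D$ is log-concave, so its location family has a monotone likelihood ratio.
The Neyman--Pearson lemma then gives $E\bar\varphi_n(\Delta+D)\le\beta_{2,m}(\Delta)+o(1)$, which proves the upper bound.

On the stated set, the power of the two-step procedure lies between $\beta_{2,m}(\Delta)+\beta_{1,m}(\psi_0)-1$ and $\beta_{2,m}(\Delta)$.
The second claim follows because $\beta_{1,m}(\psi_0)\to1$.
\end{proof}

\begin{proof}[Proof of Result~\ref{res:fixed}]
On the person-time scale, the infection processes after $t_0$ are independent of the pilot data and of $Y$.
Given the pilot data, both targets are nonincreasing functions of $Y$.
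Their possible pairs are thus totally ordered and form a sequence of analyses as in Section~\ref{sec:model}.
Result~\ref{res:main} and Remark~\ref{rm:curtail} give the level.

In the asymptotic setting $\widetilde\lambda_j/\lambda_j=1+O_p(t^{-1/3})$, so
\[
d_j=\lambda_j(t-t_0)\{1-t^{-1/4}+O_p(t^{-1/3})\}.
\]
The number of infections available after the pilot is $\lambda_j(t-t_0)\{1+O_p(t^{-1/2})\}$.
Both targets are therefore reached with probability tending to one, and $d_j/(\lambda_jt)\to1$ in probability.

Since $\sqrt d\,\log(\Gamma_d/d)$ converges to a standard normal law, the scaled trial errors have, given the pilot data, the same limit as in the normal model.
The limit of $\sqrt t\,(\eps+\eta^{(s)})$ has a continuous and strictly increasing distribution function, so the scaled critical values also have the same limits.
Slutsky's theorem completes the proof.
\end{proof}

\section{Technical Details for the Conservative Procedure}\label{app:cons}
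\begin{lemma}\label{lem:exp}
Let $\xi$ and $\xi'$ be independent unit exponential variables.
For $h,h'>0$ and $\ell\ge\ell^*$,
\[
\Pr\{h(\xi-\ell)+h'(\xi'-\ell)>0\}\le e^{-\ell}.
\]
\end{lemma}
\begin{proof}
By symmetry and continuity we may assume $y=h'/h\in(0,1)$.
The probability equals $e^{-\ell}(e^{-y\ell}-ye^{-\ell/y})/(1-y)$, so we must show that
\[
\Psi=1-y-e^{-y\ell}+ye^{-\ell/y}\ge0 .
\]
With $y=e^{-t}$,
\[
\partial_\ell\Psi=ye^{-y\ell}\{1-e^{t-2\ell\sinh t}\},\qquad
\partial_y^2\Psi=\ell^2e^{-y\ell}\{e^{3t-2\ell\sinh t}-1\}.
\]
The first expression is nonnegative for $\ell\ge1/2$, so we may take $\ell=\ell^*$.
Then $\Psi$ vanishes at $y=0$ and $y=1$, and $\partial_y\Psi=-1+(1+2\ell^*)e^{-\ell^*}=0$ at $y=1$.

Since $\sinh(t)/t$ is increasing and $2\ell^*<3$, there is $y_0$ such that $\Psi$ is concave on $(0,y_0)$ and convex on $(y_0,1)$.
Convexity and the double zero at $1$ give $\Psi\ge0$ on $[y_0,1]$.
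Concavity then gives $\Psi\ge0$ on $[0,y_0]$.
\end{proof}

We also use the following fact.
If a survival function $S$ is log-concave and $S(q)=a\in(0,1)$, then a supporting line of $\log S$ at $q$ gives some $h\in(0,\infty)$ with
\begin{equation}\label{equ:tangent}
S(q+x)\le\min\{1,ae^{-x/h}\}\qquad\text{for all real }x .
\end{equation}
The right side is the survival function of $h\{\xi-\log(1/a)\}$.
A log-concave density has a log-concave survival function.

\begin{proof}[Proof of Result~\ref{res:cons}]
Choose a step with $\psi_s\le0$.

(a) Let $\bar\alpha=\sup_m\Pr(X+\eta_m>q_m)$.
The first bound is trivial if $\bar\alpha$ is $0$ or $1$.
Otherwise, calibrate this step as in Section~\ref{sec:main} at level $\bar\alpha$, with $Y=L$, $F$ the law of $X$, and no interim looks.
The critical values can be chosen with $c_m\le q_m$.
The proof of Result~\ref{res:main} then bounds the rejection probability by $\bar\alpha$.

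Applying (\ref{equ:tangent}) to $\eta_m$ at $q_m$ gives $\Pr(X+\eta_m>q_m)\le E\min\{1,\alpha e^{X/h}\}$ for some $h$, so $\bar\alpha\le R$.
Equality holds in this last step if $\eta_m^{(2)}=h\xi$ for all $m$.
Taking $\psi_2=0$ and $\psi_1\to\infty$, and varying $h$, shows that $R$ cannot be lowered.

(b) If $p=0$, then $X\le0$ almost surely and $R\le\alpha$.
Otherwise put $\ell=-\log\max(\alpha,p)\ge\ell^*$.
By (\ref{equ:tangent}) at $q=0$, $X$ is stochastically no larger than $h'(\xi'-\ell)$ for some $h'>0$.
For every $h>0$, Lemma~\ref{lem:exp} then gives
\[
E\min\{1,\alpha e^{X/h}\}\le\Pr\{h(\xi-\ell)+h'(\xi'-\ell)>0\}\le\max(\alpha,p).
\]

(c) Given $L$ with $X\le0$, the step rejects with probability at most $\alpha$, whichever analysis is chosen.
This proves the bound.
For sharpness, let $X=\sigma\{Z-\Phi^{-1}(1-p)\}$ with $Z$ standard normal, and take $\psi_2=0$ and $\psi_1\to\infty$.
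Use analysis $1$ when $L\le\theta_P$ and analysis $m$ otherwise.
As $m\to\infty$, both $\eta_m$ and $q_m$ tend to zero, so the rejection probability given $X>0$ tends to one.
As $\sigma\to0$, the rejection probability given $X\le0$ tends to $\alpha$.
The type-1 error therefore approaches $p+(1-p)\alpha$.
\end{proof}

\end{document}
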